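\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{theom}[dfn]{Theorem}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{fct}[dfn]{Fact}
\newcommand{\mf}{\mathfrak}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hom}{\sf Hom}
\DeclareMathOperator{\ch}{\sf ch}
\DeclareMathOperator{\id}{\sf id}
\DeclareMathOperator{\ev}{\sf ev}
\numberwithin{equation}{section}

\title[The $\mathcal{N}=2$ coset equivalence via constant terms]
{The $\mathcal{N}=2$ coset equivalence\\ via constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vertex superalgebra, superconformal algebra, coset construction}
\subjclass{17B10, 17B65, 17B69}

\begin{document}

\begin{abstract}
We give a short proof of Sato's theorem that the $\mathcal{N}=2$ coset
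construction and its inverse induce equivalences between blocks of
weight-wise admissible modules over $\widehat{\mf{sl}}_{2}$ and over the
$\mathcal{N}=2$ superconformal algebra.
Taking a constant term identifies the image of a module under either functor
with the module itself.
The two functors then multiply the generating fields by mutually inverse
operators.

The equivalence for the simple quotients, the character formula and the
compatibility with spectral flow follow in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The $\mathcal{N}=2$ superconformal algebra $\mf{ns}_{2}$ acts on the tensor
product of an $\widehat{\mf{sl}}_{2}$-module with a fermionic Fock space, and
this action commutes with a Heisenberg algebra \cite{DPYZ86}, \cite{KS89}.
B.~Feigin, A.~Semikhatov and I.~Tipunin \cite{FST98} found a construction in
the opposite direction and used the pair to compare the two representation
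theories.
D.~Adamovi\'{c} \cite{Ad99} expressed both constructions as homomorphisms of
vertex superalgebras.
Passing to Heisenberg highest weight vectors gives two functors
$\Omega^{\pm}_{j}$, and R.~Sato proved that they are quasi-inverse
equivalences between blocks of weight-wise admissible modules
\cite[Theorem 4.4]{Sat16}.

The proof in \cite[\S5]{Sat16} studies the composite of the two functors
inside the tensor product of a module with two lattice vertex superalgebras.
That product is decomposed into Fock modules, and the original module is
embedded in it by an exponential operator, whose commutation with each
generating field has to be computed.
The embedding is then twisted by all spectral flows, and an identity of formal
characters shows that the twisted embeddings exhaust the product.

The theorem was later extended to arbitrary simple Lie algebras at non-zero
level in \cite{Sat19}, and to subregular $\mathcal{W}$-algebras of type $A$ in
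\cite{CGNS21}.
The latter paper uses the technique of \cite{Sat16} and also gives a second
description of the functors, by relative semi-infinite cohomology.
Cohomological functors are used for type $B$ in \cite{FN23} and at the
critical level in \cite{CDS26}.

\subsection{Main result}
We prove Sato's theorem by computing a single functor rather than the
composite.
Let $M$ be a module of level $k\neq-2$ in a block, purely even for the moment,
and let $\kappa^{2}=\frac{2}{k+2}$.
An element of $\Omega^{+}_{j}(M)$ is an $M$-valued polynomial solving a first
order system with constant coefficients, so it is determined by its constant
term.
This identifies $\Omega^{+}_{j}(M)$ with $M$, and the supercurrents become
\begin{gather*}
G^{+}(z)=\kappa E(z)D(z),\qquad G^{-}(z)=\kappa F(z)D(z)^{-1},\\
D(z)=z^{\frac{1}{2}H_{0}-j}
\exp\Bigl(-\sum_{n>0}\frac{H_{n}}{2n}z^{-n}\Bigr).
\end{gather*}
The same computation shows that $\Omega^{-}_{j}$ removes the factors
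$\kappa D(z)^{\pm1}$ again.
Thus the functors are naturally isomorphic to a pair of strictly inverse
functors which do not change the underlying vector spaces
(Theorem \ref{main}).

The whole argument is Section \ref{Proof}.
It treats both directions and all levels $k\neq-2$ at once.
It needs no decomposition into Fock modules, spectral flow, characters or
cohomology, and no commutator with an exponential has to be computed.
Apart from standard facts on vertex superalgebras, the only input is the pair
of homomorphisms by which the functors are defined (Fact \ref{coset}).

\subsection{Related constructions}
Several ingredients have predecessors.
The exponential in Lemma \ref{const} is the one-boson version of the operators
$e^{\mathcal{H}}$ and $e^{\mathcal{J}}$ of \cite[\S5.3]{Sat16}, and viewing
Heisenberg annihilation operators as derivatives is classical
(see \cite[\S1.7]{FLM88}).
Multiplying currents by Heisenberg exponentials goes back to the $Z$-operators
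of Lepowsky and Wilson \cite{LW84}.
The series $D(z)$ has the shape of Li's $\Delta$-operator \cite{Li97}, though
here it acts on the module instead of the vertex algebra; deformations of
vertex operators of a similar kind are studied in \cite{JKLT21}.
Our contribution is to apply the constant term map to each functor separately.
The resulting formulas make the invertibility evident.

\subsection{Structure of the paper}
Section 2 fixes a notation which covers both coset constructions.
The theorem is stated in Section 3 and proved in Section 4.
In Section 5 we deduce the equivalence for the simple quotients
\cite[Theorem 7.7]{Sat16}, now including $k=0$, together with the character
formula and the spectral flow equivariance.

\section{Preliminaries}

Fix $\kappa\in\mathbb{C}^{\times}$ and put $k=-2+2\kappa^{-2}$ and
$c_{k}=\frac{3k}{k+2}$.
The letters $\ep$ and $r$ denote signs, which we identify with $\pm1$.
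Modules are $\mathbb{Z}_{2}$-graded weak modules, morphisms are even (see
however Remark \ref{odd}), and tensor products obey the Koszul sign rule.
We write $\sigma$ for the parity operator of a module, equal to $1$ on the
even part and $-1$ on the odd part.
Our general reference is \cite{Kac98}.

\subsection{The affine and $\mathcal{N}=2$ vertex superalgebras}
Let $A^{+}:=V_{k}(\mf{sl}_{2})$ be the universal affine vertex operator
algebra, with generators $\mathbf{E},\mathbf{H},\mathbf{F}$ and the Sugawara
conformal vector.
Let $A^{-}:=V_{c_{k}}(\mf{ns}_{2})$ be the universal $\mathcal{N}=2$ vertex
operator superalgebra, with generators $\mathbf{G}^{\pm},\mathbf{J}$ and
conformal vector $\omega$.
We name elements $\gamma^{\ep},X^{\ep}_{r}\in A^{\ep}$ by
\begin{equation*}
(\gamma^{+},X^{+}_{+},X^{+}_{-}):=
\bigl(\tfrac{1}{2}\mathbf{H},\mathbf{E},\mathbf{F}\bigr),\qquad
(\gamma^{-},X^{-}_{+},X^{-}_{-}):=
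\bigl(\mathbf{J},\mathbf{G}^{+},\mathbf{G}^{-}\bigr).
\end{equation*}
The modes $\gamma^{\ep}_{n}:=\gamma^{\ep}_{(n)}$ with $n\geq0$ commute with
each other, and $[L_{0},\gamma^{\ep}_{n}]=-n\gamma^{\ep}_{n}$.

The two vectors $X^{\ep}_{\pm}$ generate $A^{\ep}$, because
\begin{equation*}
\mathbf{E}_{(0)}\mathbf{F}=\mathbf{H},\qquad
\mathbf{G}^{+}_{(1)}\mathbf{G}^{-}=2\mathbf{J},\qquad
\mathbf{G}^{+}_{(0)}\mathbf{G}^{-}=2\omega+\partial\mathbf{J}.
\end{equation*}
By the Borcherds identity, an $A^{\ep}$-module structure on a given superspace
is therefore determined by the two fields $Y(X^{\ep}_{\pm};z)$.

\subsection{Heisenberg and lattice vertex superalgebras}
Let $\mathcal{F}^{\ep}$ be the Heisenberg vertex operator algebra generated by
a vector $b$ with $[b_{m},b_{n}]=\ep m\delta_{m+n,0}$.
Its conformal vector is $\frac{\ep}{2}b_{-1}b$, and its Fock module of highest
weight $\mu$ is denoted by $\mathcal{F}^{\ep}_{\mu}$.

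Let $V^{\ep}$ be the vertex superalgebra of the lattice $\mathbb{Z}\alpha$ with
$(\alpha|\alpha)=\ep$.
We put $\beta:=\ep\alpha$ and $x_{n}:=\beta_{-n}/n$ for $n>0$, so that
\begin{equation*}
V^{\ep}=\bigoplus_{a\in\mathbb{Z}}\mathbb{C}[x_{1},x_{2},\ldots]\,e^{a\beta}.
\end{equation*}
The $a$-th summand has the parity of $a$, and on it we have
\begin{equation}\label{modes}
\alpha_{0}=a,\qquad
\alpha_{n}=\frac{\partial}{\partial x_{n}}\ \ (n>0),\qquad
L_{0}=\frac{\ep a^{2}}{2}+\sum_{n>0}nx_{n}\frac{\partial}{\partial x_{n}}.
\end{equation}
The vertex operators of $e^{\pm\beta}$ are
\begin{equation}\label{vo}
Y(e^{r\beta};z)=S_{r}\exp\Bigl(r\sum_{n>0}x_{n}z^{n}\Bigr)
\Bigl(z^{\alpha_{0}}\exp\Bigl(-\sum_{n>0}\frac{\alpha_{n}}{n}z^{-n}\Bigr)
\Bigr)^{r\ep},
\end{equation}
where $S_{r}\bigl(p(x)e^{a\beta}\bigr):=\ep^{a}p(x)e^{(a+r)\beta}$.

\subsection{The coset homomorphisms}
We quote the two constructions from \cite[\S III]{FST98} and
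\cite[\S\S4--5]{Ad99}, in the normalization of \cite[Fact 2.2]{Sat16}.
Since $1-\kappa^{2}=\frac{c_{k}}{3}$ and $1-\kappa^{-2}=-\frac{k}{2}$, they
can be written as one statement.

\begin{fct}\label{coset}
For each $\ep$ there is a homomorphism of vertex superalgebras
$\iota_{\ep}\colon A^{-\ep}\otimes\mathcal{F}^{\ep}\to A^{\ep}\otimes V^{\ep}$
which preserves the conformal vectors and satisfies
\begin{equation*}
X^{-\ep}_{r}\mapsto\kappa^{\ep}X^{\ep}_{r}\otimes e^{r\beta},\qquad
\gamma^{-\ep}\mapsto\kappa^{2\ep}\gamma^{\ep}+(1-\kappa^{2\ep})\alpha,\qquad
b\mapsto\kappa^{\ep}(\gamma^{\ep}-\alpha).
\end{equation*}
Here $\alpha$ stands for $\alpha_{-1}\mathbf{1}$, and vacuum tensor factors
are suppressed.
\end{fct}

\begin{rem}
The factor $\ep^{a}$ in $S_{r}$ is the lattice cocycle, which is left implicit
in \cite{Sat16}.
It gives $Y(e^{\beta};z)e^{-\beta}=\ep z^{-\ep}(\mathbf{1}+O(z))$.
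This sign cancels the Koszul sign $\ep$ in the operator product of
$X^{\ep}_{+}\otimes e^{\beta}$ with $X^{\ep}_{-}\otimes e^{-\beta}$, as the
formulas of Fact \ref{coset} require.
\end{rem}

\section{Equivalence between module categories}

From now on we fix $h,j\in\mathbb{C}$ and set $\lambda_{+}:=j$ and
$\lambda_{-}:=\kappa^{2}j=\frac{2j}{k+2}$.

\subsection{Blocks of weight-wise admissible modules}

\begin{dfn}\label{block}
Let $\mathcal{C}^{\ep}$ be the category of $A^{\ep}$-modules $M$ with the
following properties.
\begin{enumerate}
\item $M=\bigoplus_{a\in\mathbb{Z}}M_{a}$, where $\gamma^{\ep}_{0}$ acts on
$M_{a}$ by the scalar $\lambda_{\ep}+a$.
\item Each $M_{a}$ is a direct sum of finite-dimensional generalized
eigenspaces of $L_{0}$.
The eigenvalues lie in $h+\mathbb{Z}$ if $\ep=+$, and in
$h-\frac{j^{2}}{k+2}+\frac{a}{2}+\mathbb{Z}$ if $\ep=-$.
\item For each $a$, the real parts of these eigenvalues are bounded below.
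\end{enumerate}
\end{dfn}

These are the blocks of \cite[Definitions 3.1 and 3.4]{Sat16}:
\begin{equation*}
\mathcal{C}^{+}=\mathcal{C}_{V_{k}(\mf{sl}_{2})}^{\overline{(h,j)}},\qquad
\mathcal{C}^{-}=\mathcal{C}_{V_{c_{k}}(\mf{ns}_{2})}
^{\overline{(h-\frac{j^{2}}{k+2},\frac{2j}{k+2})}}.
\end{equation*}

\subsection{The functors}
For $M\in\mathcal{C}^{\ep}$, the space $M\otimes V^{\ep}$ is an
$A^{-\ep}\otimes\mathcal{F}^{\ep}$-module through $\iota_{\ep}$.

\begin{dfn}
The coset functor sends $M$ to the $A^{-\ep}$-module
\begin{align*}
\Omega^{\ep}_{j}(M)
&:=\Hom_{\mathcal{F}^{\ep}}
\bigl(\mathcal{F}^{\ep}_{\kappa j},M\otimes V^{\ep}\bigr)\\
&\phantom{:}=\{u\in M\otimes V^{\ep}\mid
b_{n}u=\delta_{n,0}\,\kappa j\,u\text{ for all }n\geq0\},
\end{align*}
where a homomorphism is identified with its value at the highest weight
vector.
It sends a morphism $f$ to the restriction of $f\otimes\id$.
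\end{dfn}

\subsection{Statement of main result}

\begin{theom}\label{main}
The functor $\Omega^{\ep}_{j}$ maps $\mathcal{C}^{\ep}$ to
$\mathcal{C}^{-\ep}$, and $\Omega^{+}_{j}$ and $\Omega^{-}_{j}$ are
quasi-inverse equivalences of $\mathbb{C}$-linear abelian categories.
More precisely, they are naturally isomorphic to a pair of mutually inverse
functors which are the identity on underlying vector spaces and linear maps.
\end{theom}

The first sentence is \cite[Lemma 4.2 and Theorem 4.4]{Sat16}.

\section{Proof of main result}\label{Proof}

Let $M\in\mathcal{C}^{\ep}$.
We use the commuting even operators
\begin{equation*}
t_{n}:=\gamma^{\ep}_{n}-\delta_{n,0}\lambda_{\ep}\qquad(n\geq0)
\end{equation*}
on $M$.
They preserve each $M_{a}$, on which $t_{0}=a$.
Since $t_{n}$ lowers generalized $L_{0}$-eigenvalues by $n$, Definition
\ref{block} (3) gives, for every $v\in M$,
\begin{equation}\label{finite}
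t_{n_{1}}\cdots t_{n_{l}}v=0\quad\text{whenever }n_{1}+\cdots+n_{l}
\text{ is sufficiently large.}
\end{equation}
Hence
\begin{equation*}
D(z):=z^{t_{0}}\exp\Bigl(-\sum_{n>0}\frac{t_{n}}{n}z^{-n}\Bigr)
\end{equation*}
is an automorphism of the $\mathbb{C}[z^{\pm1}]$-module $M[z^{\pm1}]$.
It commutes with the involution $\tau:=\ep^{t_{0}}\sigma$ of $M$.

\subsection{The constant term}
Define a linear map
\begin{equation*}
\ev\colon M\otimes V^{\ep}\to M,\qquad
v\otimes p(x)e^{a\beta}\mapsto p(0)v.
\end{equation*}
It commutes with every operator acting on the factor $M$ alone, and it kills
all multiples of the $x_{n}$.

Because $\kappa^{\ep}\lambda_{\ep}=\kappa j$, Fact \ref{coset} gives
$b_{n}-\delta_{n,0}\kappa j=\kappa^{\ep}(t_{n}-\alpha_{n})$ for $n\geq0$.
Therefore
\begin{equation}\label{system}
\Omega^{\ep}_{j}(M)=\{u\in M\otimes V^{\ep}\mid
\alpha_{n}u=t_{n}u\text{ for all }n\geq0\}.
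\end{equation}

\begin{lem}\label{const}
The restriction $\ev\colon\Omega^{\ep}_{j}(M)\to M$ is bijective.
Its inverse sends $v\in M_{a}$ to
$\exp\bigl(\sum_{n>0}x_{n}t_{n}\bigr)(v\otimes e^{a\beta})$.
\end{lem}

\begin{proof}
Write $u=\sum_{a}u_{a}(x)e^{a\beta}$ with $u_{a}\in M[x_{1},x_{2},\ldots]$.
By (\ref{modes}), the equation for $n=0$ in (\ref{system}) says that $u_{a}$
has coefficients in $M_{a}$.
The remaining equations say that
$\partial u_{a}/\partial x_{n}=t_{n}u_{a}$.
By Taylor's formula they force
$u_{a}=\exp(\sum_{n>0}x_{n}t_{n})u_{a}(0)$.
Conversely, for any value $u_{a}(0)\in M_{a}$ this series is a polynomial by
(\ref{finite}), and it solves the equations.
Since $\ev(u)=\sum_{a}u_{a}(0)$, the lemma follows.
\end{proof}

\subsection{The transported action}
Let $M'$ be the vector space $M$ with the $\mathbb{Z}_{2}$-grading and the
$A^{-\ep}$-action transported from $\Omega^{\ep}_{j}(M)$ by $\ev$.
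We mark its operators with a prime.
In particular, $t'_{n}$ is the action of
$\gamma^{-\ep}_{n}-\delta_{n,0}\lambda_{-\ep}$ on $M'$.

\begin{prp}\label{action}
On the vector space $M$ we have
\begin{align}
\sigma'&=(-1)^{t_{0}}\sigma,\label{par}\\
t'_{n}&=t_{n}\qquad(n\geq0),\label{tn}\\
L'_{0}&=L_{0}+\tfrac{\ep}{2}\bigl(t_{0}^{2}-\kappa^{2}j^{2}\bigr),\label{L0}\\
Y'(X^{-\ep}_{r};z)&=\kappa^{\ep}\,Y(X^{\ep}_{r};z)\,D(z)^{r\ep}\,\tau.
\label{field}
\end{align}
\end{prp}

\begin{proof}
Take $v\in M_{a}$ and let $u=u_{a}(x)e^{a\beta}\in\Omega^{\ep}_{j}(M)$ be the
vector with $\ev(u)=v$.
In each case we apply the operator to $u$ and take the constant term.

Equation (\ref{par}) holds because $e^{a\beta}$ has the parity of $a$.

By Fact \ref{coset}, $\gamma^{-\ep}_{n}$ acts on $M\otimes V^{\ep}$ as
$\alpha_{n}+\kappa^{\ep}b_{n}$.
For $n\geq0$ it therefore sends $u$ to
$(t_{n}+\delta_{n,0}\kappa^{\ep+1}j)u$.
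As $\kappa^{\ep+1}j=\lambda_{-\ep}$, we get (\ref{tn}).

Since $\iota_{\ep}$ preserves conformal vectors, the operator $L_{0}$ of
$A^{-\ep}$ acts as $L_{0}^{M}+L_{0}^{V^{\ep}}-L_{0}^{\mathcal{F}^{\ep}}$.
Here $L_{0}^{\mathcal{F}^{\ep}}u=\frac{\ep}{2}\kappa^{2}j^{2}u$, and
$\ev(L_{0}^{V^{\ep}}u)=\frac{\ep}{2}a^{2}v$ by (\ref{modes}).
This proves (\ref{L0}).

Finally, the operators $\alpha_{n}$ and $t_{m}$ with $m,n\geq0$ all commute.
By (\ref{system}), any monomial in the $\alpha_{n}$ thus acts on $u$ as the
same monomial in the $t_{n}$.
So the last factor of (\ref{vo}) acts on $u$ as $D(z)^{r\ep}$, and the field
of $X^{-\ep}_{r}$ sends $u$ to
\begin{equation*}
\kappa^{\ep}\,Y(X^{\ep}_{r};z)\,\sigma\,S_{r}
\exp\Bigl(r\sum_{n>0}x_{n}z^{n}\Bigr)D(z)^{r\ep}u.
\end{equation*}
The parity operator $\sigma$ of $M$ is the Koszul sign of the odd vector
$e^{r\beta}$.
Taking the constant term replaces the exponential by $1$, the operator $S_{r}$
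by $\ep^{a}$, and $u$ by $v$.
This is (\ref{field}).
\end{proof}

\subsection{Cancellation}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{tn}) we have $M'_{a}=M_{a}$.
On this space $L'_{0}$ differs from $L_{0}$ by the scalar
$\ep\bigl(\frac{a^{2}}{2}-\frac{j^{2}}{k+2}\bigr)$, by (\ref{L0}).
Since $\frac{\ep a^{2}}{2}\equiv\frac{a}{2}\pmod{\mathbb{Z}}$, it follows that
$M'\in\mathcal{C}^{-\ep}$.
For a morphism $f$ we have $\ev\circ(f\otimes\id)=f\circ\ev$.
Hence $M\mapsto M'$, $f\mapsto f$ is a $\mathbb{C}$-linear functor
$\mathcal{C}^{\ep}\to\mathcal{C}^{-\ep}$, and $\ev$ is a natural isomorphism
from $\Omega^{\ep}_{j}$ to it.

It remains to show that $M''=M$, where the second prime is formed with $-\ep$
in place of $\ep$.
Equations (\ref{par}) and (\ref{tn}) give
\begin{equation*}
\sigma''=\sigma,\qquad D'(z)=D(z),\qquad
\tau'=(-\ep)^{t_{0}}\sigma'=\tau.
\end{equation*}
Using (\ref{field}) twice, we obtain
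\begin{equation*}
Y''(X^{\ep}_{r};z)
=\kappa^{-\ep}\kappa^{\ep}\,Y(X^{\ep}_{r};z)\,
D(z)^{r\ep}\,\tau\,D(z)^{-r\ep}\,\tau
=Y(X^{\ep}_{r};z).
\end{equation*}
The vectors $X^{\ep}_{\pm}$ generate $A^{\ep}$, so $M''=M$.
\end{proof}

\begin{rem}\label{odd}
The definition of a morphism in \cite[Appendix A]{Sat16} does not mention
parity, so one may also allow all linear maps commuting with the fields.
The proof covers this reading too.
The homogeneous parts of such a map again commute with the fields.
For a map $f$ of parity $p$, the Koszul rule makes $f\otimes\id$ the linear
map $f\otimes(-1)^{p\alpha_{0}}$.
The constant term turns it into $f'=f\circ(-1)^{pt_{0}}$, which again has
parity $p$, and so $f''=f$.
\end{rem}

\begin{rem}
Conditions (2) and (3) of Definition \ref{block} enter the identity $M''=M$
only through (\ref{finite}).
By (\ref{tn}), the functors are therefore also quasi-inverse on the larger
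categories of all weak modules satisfying Definition \ref{block} (1) and
(\ref{finite}).
\end{rem}

\section{Applications}

\subsection{Application 1: The simple quotients}
Let $I^{\ep}$ be the unique maximal proper submodule of the adjoint module
$A^{\ep}$, and put $\bar{A}^{\ep}:=A^{\ep}/I^{\ep}$.
Thus $\bar{A}^{+}=L_{k}(\mf{sl}_{2})$ and
$\bar{A}^{-}=L_{c_{k}}(\mf{ns}_{2})$.
The corresponding block of $\bar{A}^{\ep}$-modules is the full subcategory
$\bar{\mathcal{C}}^{\ep}\subset\mathcal{C}^{\ep}$ of modules on which the
fields of $I^{\ep}$ vanish.

\begin{theom}
For every $k\neq-2$, the functors $\Omega^{\pm}_{j}$ restrict to quasi-inverse
equivalences between $\bar{\mathcal{C}}^{+}$ and $\bar{\mathcal{C}}^{-}$.
\end{theom}

\begin{proof}
The simple module $\bar{A}^{\ep}$ lies in the block with $h=j=0$.
Blocks are closed under submodules, so $\Omega^{\ep}_{0}(\bar{A}^{\ep})$ is
simple by Theorem \ref{main}.
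Consider the $A^{-\ep}$-module map
\begin{equation*}
A^{-\ep}=A^{-\ep}\otimes\mathbf{1}\xrightarrow{\ \iota_{\ep}\ }
A^{\ep}\otimes V^{\ep}\longrightarrow\bar{A}^{\ep}\otimes V^{\ep}.
\end{equation*}
It does not kill the vacuum, and its image is annihilated by all $b_{n}$ with
$n\geq0$.
Its image is therefore $\Omega^{\ep}_{0}(\bar{A}^{\ep})$, and its kernel is
$I^{-\ep}$.
In other words, $\iota_{\ep}(I^{-\ep}\otimes\mathbf{1})\subset
I^{\ep}\otimes V^{\ep}$.

Now let $h,j$ be arbitrary and $M\in\bar{\mathcal{C}}^{\ep}$.
By this inclusion the fields of $I^{-\ep}$ vanish on $M\otimes V^{\ep}$, so
$\Omega^{\ep}_{j}(M)\in\bar{\mathcal{C}}^{-\ep}$.
The assertion now follows from Theorem \ref{main}.
\end{proof}

\subsection{Application 2: Characters}
For $M\in\mathcal{C}^{\ep}$, let $\chi_{a}(M)$ be the generating function in
$q$ of the dimensions of the generalized $L_{0}$-eigenspaces of $M_{a}$, so
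that $\ch(M)=\sum_{a}\chi_{a}(M)\,x^{\lambda_{\ep}+a}$.
Equations (\ref{tn}) and (\ref{L0}) give the formulas of
\cite[Theorem 7.8]{Sat16} at once.

\begin{cor}
For $M\in\mathcal{C}^{\ep}$ we have
\begin{equation*}
\ch\bigl(\Omega^{\ep}_{j}(M)\bigr)=\sum_{a\in\mathbb{Z}}
q^{\ep\left(\frac{a^{2}}{2}-\frac{j^{2}}{k+2}\right)}
\chi_{a}(M)\,x^{\lambda_{-\ep}+a}.
\end{equation*}
\end{cor}

\subsection{Application 3: Spectral flow}
For $\theta\in\mathbb{Z}$, the spectral flow $M^{\theta}$ of an
$A^{\ep}$-module $M$ is the same superspace with $Y(X^{\ep}_{r};z)$ replaced
by $z^{r\theta}Y(X^{\ep}_{r};z)$.
Put $\ell:=\kappa^{1-\ep}k/2$.
Then $\gamma^{\ep}_{n}$ is replaced by
$\gamma^{\ep}_{n}+\delta_{n,0}\theta\ell$, and $L_{0}$ by
$L_{0}+\theta\gamma^{\ep}_{0}+\theta^{2}\ell/2$.
We write $\Pi$ for the functor which reverses the parity and keeps all fields.
The following is \cite[Corollary 6.3]{Sat16} with the parity made explicit.

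\begin{cor}
For $\theta,m\in\mathbb{Z}$, $M\in\mathcal{C}^{+}$ and $N\in\mathcal{C}^{-}$,
there are natural isomorphisms
\begin{equation*}
\Omega^{+}_{j+\frac{k}{2}\theta-m}(M^{\theta})\simeq
\Pi^{m}\Omega^{+}_{j}(M)^{\theta+m},\qquad
\Omega^{-}_{j+\frac{k}{2}\theta+\frac{k+2}{2}m}(N^{\theta})\simeq
\Pi^{m}\Omega^{-}_{j}(N)^{\theta+m}.
\end{equation*}
\end{cor}

\begin{proof}
In both cases the new index is
$\tilde{\jmath}=j+\frac{k}{2}\theta-\ep\kappa^{\ep-1}m$.
By the formulas above, the twisted module lies in a block with parameters
$(\tilde{h},\tilde{\jmath})$ for some $\tilde{h}$.
Passing to the twisted module and to $\tilde{\jmath}$ replaces $t_{0}$ by
$t_{0}+\ep m$ and keeps $t_{n}$ for $n>0$.
It therefore multiplies $D(z)$ by $z^{\ep m}$ and $\tau$ by $\ep^{m}$.
So (\ref{par}) is multiplied by $(-1)^{m}$, and (\ref{field}) by
$\ep^{m}z^{r(\theta+m)}$.
The fields (\ref{field}) shift $t_{0}$ by $\pm1$, so conjugation by
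$\ep^{mt_{0}}$ removes the sign $\ep^{m}$.
\end{proof}

\end{document}
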